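\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of dispersive decay for mass-critical NLS]{A short proof of dispersive decay for the\\ mass-critical nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the dispersive estimates of Fan, Killip, Visan, and Zhao for the mass-critical nonlinear Schr\"odinger equation. One weighted bound on the free flow and Gronwall's inequality treat the dimensions $d=1,2,3,4$ together.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the rate of decay of solutions to
\begin{equation}\label{NLS}
\begin{cases}
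i\partial_t u+ \Delta u = \pm |u|^{\frac4d}u,\\
u(0) = u_0 \in L^2(\R^d),
\end{cases}
\end{equation}
in both the defocusing ($+$) and the focusing ($-$) case. The equation is called \emph{mass-critical} because the rescaled solutions $\lambda^{d/2}u(\lambda^2t,\lambda x)$ all have the same mass $M(u)=\int|u|^2\,dx$.

The global theory of \eqref{NLS} was completed by Dodson \cite{D1,D2,D3,D4}. In the statement below, $Q$ is the ground state, that is, the positive radial $H^1$ solution of $\Delta Q+Q^{1+4/d}=Q$.

\begin{theorem}[Dodson]\label{T:Dodson}
Let $d\geq1$ and $u_0\in L^2(\R^d)$, with $M(u_0)<M(Q)$ if the equation is focusing. Then \eqref{NLS} has exactly one solution $u$ in $(C_tL^2_x\cap L^{2(d+2)/d}_{t,x})(\R\times\R^d)$, and it obeys
\begin{equation}\label{Dodson}
\|u\|_{L_{t,x}^{2(d+2)/d}(\R\times\R^d)}\leq C\bigl(\|u_0\|_{L^2}\bigr).
\end{equation}
\end{theorem}

The bound \eqref{Dodson} gives decay only on average in time. Free waves also decay at each individual time:
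\begin{equation}\label{disp}
\|e^{it\Delta}f\|_{L^r}\lesssim |t|^{-d(\frac12-\frac1r)}\|f\|_{L^{r'}},\qquad 2\leq r\leq\infty,\quad t\neq0.
\end{equation}
Fan, Killip, Visan, and Zhao \cite{FKVZ} showed that, in dimensions up to three, Dodson's solutions inherit \eqref{disp} whenever the rate is slower than $|t|^{-1}$. Their Theorems~1.2--1.4 are the cases $d=1,2,3$ of the following statement. The case $d=4$ is due to Qian and Song \cite{QS}.

\begin{theorem}\label{T:main}
Let $1\leq d\leq4$ and $2<r\leq\infty$ satisfy $d(\frac12-\frac1r)<1$. Suppose that $u_0\in L^2(\R^d)\cap L^{r'}(\R^d)$ meets the hypotheses of Theorem~\ref{T:Dodson}. Then the corresponding solution $u$ satisfies
\begin{equation}\label{decay}
\sup_{t\neq0}\,|t|^{d(\frac12-\frac1r)}\|u(t)\|_{L^r}\leq C\bigl(\|u_0\|_{L^2}\bigr)\|u_0\|_{L^{r'}}.
\end{equation}
\end{theorem}

Explicitly, the range is $2<r\leq\infty$ for $d=1$, $2<r<\infty$ for $d=2$, $2<r<6$ for $d=3$, and $2<r<4$ for $d=4$.

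Our purpose is to give a simpler proof. We do not run a bootstrap argument on the left side of \eqref{decay}. Instead, we fix $t$ and study the integral
\[
\int_0^t (t-s)^{-d(\frac12-\frac1r)}\bigl\||u(s)|^{1+\frac4d}\bigr\|_{L^{r'}}\,ds,
\]
which dominates the Duhamel term in $L^r$. This integral is a power of a weighted spacetime \emph{norm} of $u$. In Section~\ref{S:2} we estimate that norm for free waves. Since $u$ is a superposition of free waves, Minkowski's inequality transfers the estimate to $u$. The weight reproduces itself in this step, so Gronwall's inequality finishes the proof. This is done in Section~\ref{S:3}.

\subsection*{Prior work}
Pointwise decay for smooth and localized data is a classical topic; see, for instance, \cite{LS}. The papers \cite{FSZ,FZ} obtained such decay for other nonlinear Schr\"odinger equations from global spacetime bounds, assuming more than critical regularity.

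The proof in \cite{FKVZ} consists of two different arguments. For $d=1,2$ it first upgrades \eqref{Dodson} to Lorentz-space bounds on the nonlinear solution. For $d=3$ it interpolates the endpoint Strichartz estimate with \eqref{disp}, cuts the Duhamel integral into four pieces, distinguishes three ranges of $r$, and optimizes two cutoff parameters. Both arguments pass to more regular solutions and then induct over time intervals on which a critical norm is small. Kowalski \cite{Kow} adapted the first argument to the energy-critical equation. Qian and Song \cite{QS} extended the second to all $d\geq3$, with an additional lower bound on $r$ when $d\geq5$.

The proof given here needs none of these steps. It applies directly to $L^2$ solutions, has no case distinctions, and uses the endpoint Strichartz estimate only when $d=4$. It does not cover the results of \cite{QS} for $d\geq5$.

The ingredients of our linear estimate, Lemma~\ref{L:free}, are known. Without the weight, it follows from the Strichartz estimates for $L^m$ data, $m<2$, of Kato \cite{Kato}. The substitution that produces the weight is the time change of the pseudoconformal transformation. Cazenave and Weissler \cite{CW} used both that transformation and non-admissible spacetime norms to study decaying solutions. Closer still, Hyakuna \cite{Hya} combined generalized Strichartz estimates with the substitution $t\mapsto1/t$ to obtain time-weighted Duhamel estimates, and deduced $L^{r'}\to L^r$ decay for small solutions of some mass-subcritical equations on $\R$. What appears to be new is the observation that the particular estimate \eqref{free} closes on itself under the Duhamel formula.

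\section{Notation and useful lemmas}\label{S:2}

From now on $d$ and $r$ are as in Theorem~\ref{T:main}, and $\|\cdot\|_p$ is the norm of $L^p(\R^d)$. Constants written $C$, or implied by $\lesssim$, depend only on the dimension and the exponents. We set
\[
\alpha=1+\tfrac4d,\qquad \sigma=d\bigl(\tfrac12-\tfrac1r\bigr),\qquad q=\alpha r',\qquad \gamma=d\bigl(\tfrac12-\tfrac1q\bigr).
\]
Our hypotheses say that $\alpha\geq2$ and $0<\sigma<1$. From $\frac d{r'}=\frac d2+\sigma$ and $d\alpha=d+4$ we get
\begin{equation}\label{exponents}
\alpha\gamma=2-\sigma.
\end{equation}
In particular, $0<\gamma<1$ and $2<q<2\alpha$.

Besides \eqref{disp}, we quote two standard results. The first is the Strichartz inequality \cite{KT}. A pair $(p,k)\in[2,\infty]^2$ is \emph{admissible} if $\frac2p+\frac dk=\frac d2$ and $(d,p,k)\neq(2,2,\infty)$. The admissible pairs we use are $(\frac2\gamma,q)$, $(\alpha,2\alpha)$, and $(\alpha+1,\alpha+1)$; the last is the one in \eqref{Dodson}.

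\begin{proposition}[Strichartz estimates]\label{P:Str}
If $(p,k)$ and $(\tilde p,\tilde k)$ are admissible, then on $\R\times\R^d$,
\[
\Bigl\|e^{it\Delta}f-i\int_0^te^{i(t-s)\Delta}G(s)\,ds\Bigr\|_{L^p_tL^k_x}\lesssim\|f\|_2+\|G\|_{L^{\tilde p'}_tL^{\tilde k'}_x}.
\]
\end{proposition}

The second is the Marcinkiewicz interpolation theorem in the form due to Hunt \cite{Hunt}; see also \cite[\S1.4.4]{Gra}. In this form, only the interpolated exponents need to satisfy $m\leq p$.

\begin{proposition}[Marcinkiewicz interpolation]\label{P:Marc}
Let $m_0\neq m_1$ and $p_0\neq p_1$ lie in $[1,\infty)$. Let $S$ be a sublinear map from $(L^{m_0}+L^{m_1})(\R^d)$ to measurable functions on $(0,\infty)$ that is of weak types $(m_0,p_0)$ and $(m_1,p_1)$ with constant $A$, meaning that
\[
\sup_{\lambda>0}\lambda\,\bigl|\{|Sf|>\lambda\}\bigr|^{1/p_j}\leq A\|f\|_{m_j}\qquad\text{for }j=0,1.
\]
Let $0<\theta<1$, $\frac1m=\frac{1-\theta}{m_0}+\frac\theta{m_1}$, and $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$. If $m\leq p$, then
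\[
\|Sf\|_{L^p(0,\infty)}\lesssim A\|f\|_m.
\]
\end{proposition}

We can now prove the weighted estimate for free waves.

\begin{lemma}\label{L:free}
For all $t>0$ and $f\in L^2(\R^d)\cap L^{r'}(\R^d)$,
\begin{equation}\label{free}
\int_0^t(t-s)^{-\sigma}\|e^{is\Delta}f\|_q^\alpha\,ds\lesssim t^{-\sigma}\|f\|_{r'}\|f\|_2^{\alpha-1}.
\end{equation}
\end{lemma}

\begin{proof}
The substitution $\tau=\frac{ts}{t-s}$ maps $s\in(0,t)$ onto $\tau\in(0,\infty)$, with $\frac s\tau=\frac{t-s}t$ and $d\tau=(\frac\tau s)^2\,ds$. Define a sublinear operator by
\[
Sf(\tau)=\bigl(\tfrac s\tau\bigr)^\gamma\|e^{is\Delta}f\|_q,\qquad s=s(\tau).
\]
For every $p>0$ we then have
\begin{equation}\label{change}
\int_0^\infty Sf(\tau)^p\,d\tau=\int_0^t\bigl(\tfrac{t-s}t\bigr)^{p\gamma-2}\|e^{is\Delta}f\|_q^p\,ds.
\end{equation}
When $p=\frac2\gamma$ the weight disappears, so $S$ is of strong type $(2,\frac2\gamma)$ by Proposition~\ref{P:Str}. By \eqref{disp} we have $Sf(\tau)\lesssim\tau^{-\gamma}\|f\|_{q'}$, so $S$ is also of weak type $(q',\frac1\gamma)$. Neither constant depends on $t$.

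We interpolate with $\theta=\frac\sigma{2-\sigma}$, which lies in $(0,1)$ because $0<\sigma<1$. By \eqref{exponents}, $\theta\gamma=\frac\sigma\alpha$ and the interpolated exponents are
\[
\frac1p=\frac{\gamma+\theta\gamma}2=\frac1\alpha
\qquad\text{and}\qquad
\frac1m=\frac12+\frac{\theta\gamma}d=\frac1\alpha\cdot\frac1{r'}+\Bigl(1-\frac1\alpha\Bigr)\cdot\frac12 .
\]
As $m<2\leq\alpha$, Proposition~\ref{P:Marc} and H\"older's inequality give
\[
\int_0^\infty Sf(\tau)^\alpha\,d\tau\lesssim\|f\|_m^\alpha\leq\|f\|_{r'}\|f\|_2^{\alpha-1}.
\]
In view of \eqref{change} and $\alpha\gamma-2=-\sigma$, this is \eqref{free}.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:3}

We may assume $u_0\neq0$. Since $\overline{u(-t,x)}$ is also a solution, we need only consider positive times. Fix $t>0$, write $F=\pm|u|^{\alpha-1}u$, and for $0\leq s<t$ put
\[
a(s)=(t-s)^{-\sigma}\|F(s)\|_{r'}=(t-s)^{-\sigma}\|u(s)\|_q^\alpha,
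\qquad
b(s)=\|F(s)\|_2=\|u(s)\|_{2\alpha}^\alpha.
\]
The Duhamel formula
\begin{equation}\label{Duhamel}
u(s)=e^{is\Delta}u_0-i\int_0^se^{i(s-\rho)\Delta}F(\rho)\,d\rho,
\end{equation}
taken at $s=t$, and \eqref{disp} show that
\begin{equation}\label{reduction}
\|u(t)\|_r\lesssim t^{-\sigma}\|u_0\|_{r'}+\int_0^ta(s)\,ds.
\end{equation}
Our task is therefore to bound the integral of $a$. That of $b$ is controlled by Proposition~\ref{P:Str} and \eqref{Dodson}:
\begin{equation}\label{b}
\Bigl(\int_0^tb(s)\,ds\Bigr)^{\frac1\alpha}\leq\|u\|_{L^\alpha_tL^{2\alpha}_x}\lesssim\|u_0\|_2+\|u\|^\alpha_{L^{\alpha+1}_{t,x}}\leq C\bigl(\|u_0\|_2\bigr).
\end{equation}

Because $2<q<2\alpha$, we have $\|u(s)\|_q^\alpha\leq\|u(s)\|_2^\alpha+b(s)$. Hence $a$ is integrable on $[0,T]$ for every $T<t$, and $F(s)\in L^2\cap L^{r'}$ for almost every $s$. Define
\[
K=\bigl(t^{-\sigma}\|u_0\|_{r'}\|u_0\|_2^{\alpha-1}\bigr)^{\frac1\alpha}
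\qquad\text{and}\qquad
X(T)=\Bigl(K^\alpha+\int_0^Ta(s)\,ds\Bigr)^{\frac1\alpha}.
\]
The function $X$ is positive, nondecreasing, and locally absolutely continuous on $[0,t)$, and $a=\alpha X^{\alpha-1}X'$ almost everywhere.

Now $(\int_0^Ta\,ds)^{1/\alpha}$ is the norm of $u$ in $L^\alpha\bigl([0,T],(t-s)^{-\sigma}ds;L^q_x\bigr)$. Applying Minkowski's inequality for this norm to \eqref{Duhamel}, we find
\begin{align*}
X(T)\leq K&+\Bigl(\int_0^t(t-s)^{-\sigma}\|e^{is\Delta}u_0\|_q^\alpha\,ds\Bigr)^{\frac1\alpha}\\
&+\int_0^T\Bigl(\int_\rho^t(t-s)^{-\sigma}\|e^{i(s-\rho)\Delta}F(\rho)\|_q^\alpha\,ds\Bigr)^{\frac1\alpha}d\rho.
\end{align*}
By Lemma~\ref{L:free}, the second term is $\lesssim K$. The same lemma, with $t-\rho$ in place of $t$ and $f=F(\rho)$, shows that the inner integral in the third term is $\lesssim a(\rho)b(\rho)^{\alpha-1}$. Thus
\[
X(T)\lesssim K+\int_0^Ta^{\frac1\alpha}b^{1-\frac1\alpha}\,d\rho
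=K+\int_0^T(\alpha X')^{\frac1\alpha}(bX)^{1-\frac1\alpha}\,d\rho.
\]
Young's inequality for products turns this into
\[
X(T)\leq CK+\frac12\int_0^TX'\,d\rho+C\int_0^TbX\,d\rho\qquad\text{for all }0\leq T<t.
\]
The middle term is at most $\frac12X(T)$ and can be absorbed. Gronwall's inequality then gives
\[
X(T)\leq 2CK\exp\Bigl(2C\int_0^tb(s)\,ds\Bigr).
\]
Raising this to the power $\alpha$, letting $T\uparrow t$, and returning to \eqref{reduction}, we conclude that
\[
t^\sigma\|u(t)\|_r\lesssim\Bigl[1+\|u_0\|_2^{4/d}\exp\Bigl(2\alpha C\int_0^tb(s)\,ds\Bigr)\Bigr]\|u_0\|_{r'}.
\]
By \eqref{b}, the bracket is at most $C(\|u_0\|_2)$, uniformly in $t$. This is \eqref{decay}.\qed

\end{document}
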